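\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\notD}{{{\cal D}\hskip-0.65em / \,}}
\newcommand{\dvol}{\mathrm{dVol}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{The characteristic Cauchy problem for Dirac fields on a light-cone:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"afner and Nicolas identified the data on a light-cone that correspond to
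$H^1$ solutions of the massive charged Dirac equation on a curved spacetime.
We give a short proof of their theorem. The main point is that the smooth data
whose completion defines their space are exactly the traces of smooth
solutions. These solutions come from a series in powers of the Clifford product
by the radial vector field of normal coordinates, with coefficients that are
smooth across the vertex. An energy estimate then finishes the proof. We need
no spin coefficients, no blow-up of the vertex, no approximation of the cone by
spacelike hypersurfaces and no weak limits.
\end{abstract}

\tableofcontents

\section{Introduction}

In a characteristic Cauchy problem, or Goursat problem, one looks for a field
with prescribed values on a null hypersurface. For a Dirac field only two of
the four components may be prescribed. The other two are tied to them by
differential equations along the null generators, the \emph{constraints}. On a
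light-cone these equations are singular at the vertex, and this makes it
delicate to decide which data produce solutions of a given regularity.

For wave equations, the problem on a cone is treated by Hadamard's method in
F.G.~Friedlander's book \cite{Fri}. Finite energy solutions were obtained by
L.~H\"ormander \cite{Ho}, and on general globally hyperbolic spacetimes by
C.~B\"ar and R.~Tagne Wafo \cite{BaWa}. A.~Rendall \cite{Re} reduced smooth
characteristic problems to ordinary Cauchy problems, and P.~Chru\'sciel
\cite{Chr} dealt with the vertex for the Einstein equations. For spinor fields,
J.~Joudioux \cite{Jo} derived a representation formula for solutions on a cone.
M.~Mokdad \cite{Mo} solved a Goursat problem for Dirac fields on black hole
horizons by passing to wave equations and applying \cite{Ho}; there is no
vertex in that setting.

The result that concerns us is due to D.~H\"afner and J.-P.~Nicolas
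\cite[Theorem~2]{HN}. It says that the trace on a light-cone is an isomorphism
from $H^1$ Cauchy data onto an explicit Hilbert space, defined as the
completion of a space $\cF$ of smooth characteristic data. Their proof, the
only one we know of, has three parts besides the energy estimates. They
integrate the constraints on the blown-up cone, using the asymptotics of the
spin coefficients. They solve the Cauchy problem on Lipschitz spacelike
hypersurfaces. They then approximate the light-cone by spacelike cones and
extract a weak limit.

We replace these three parts by one statement: \emph{every element of $\cF$ is
the trace of a smooth solution} (theorem \ref{ThmSmooth}). Let $P$ be the Dirac
operator with its mass and charge terms, and let $Y$ be the Clifford product by
the radial field $x^a\partial_a$ of normal coordinates at the vertex. Then
$Y^2$ vanishes on the cone, adding a term $YG$ to a spinor field does not
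change its characteristic data, and in a suitable frame
\[ PY+YP=2x^a\partial_a+4 . \]
The right-hand side is inverted on smooth functions by one integral. We can
therefore correct any smooth field by a series $YF_1+Y^2F_2+\cdots$ until it
solves the equation to infinite order on the cone, vertex included. The
remaining error is removed by an ordinary Cauchy problem. Since the trace is
now onto at the level of smooth fields, the energy estimates carry the result
over to the completions. No statement of \cite{HN} and no existence theorem for
a characteristic problem enters the proof.

The ingredients have well-known origins. The use of two-sided energy estimates
is taken from \cite{Ho,HN}. Solving to infinite order and cutting off the error
is Rendall's method \cite{Re}; a cut-off source also appears in \cite{BaWa}.
The radial integral is the one that solves Hadamard's transport equations
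\cite{Fri}, and such integrals are used in \cite{Chr} to prove smoothness at a
vertex. In flat space the commutation relations of $P$ and $Y$ are classical in
Clifford analysis \cite{DSS}, and J.~Holland and G.~Sparling \cite{HoSp} used
them to extend homogeneous spinors formally off the cone of a conformal ambient
space. Our contribution is to see that these relations, on an arbitrary
background, solve the constraints and all the higher transport equations at
once, in fields that are smooth on spacetime.

The plan is the following:
\begin{itemize}
\item section \ref{Background} recalls the equation and the two standard
results of analysis that we use;
\item section \ref{Framework} describes the cone and the part of a spinor that
is prescribed on it;
\item section \ref{Results} defines the spaces of data and states the theorems;
\item section \ref{Proofs} contains the proofs.
\end{itemize}

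{\bf Notations.} Two-spinor conventions are those of \cite{PeRi}, and repeated
indices are summed. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of
the spinor fields involved, and $a\simeq b$ if $a\lesssim b\lesssim a$.

\section{Geometrical background}\label{Background}

\subsection{Dirac's equation and its current}

Let $p_0$ be a point of a smooth four-dimensional spacetime, with metric $g$ of
signature $+\,-\,-\,-$. We work in a geodesically convex (convex normal),
globally hyperbolic neighbourhood $\Omega$ of $p_0$. The Clifford product of a
vector $V$ and a Dirac spinor $\Psi=\phi_A\oplus\chi^{A'}$ is
\[ V\cdot\Psi=i\sqrt2\,\big(V_{AA'}\chi^{A'}\oplus(-V^{AA'}\phi_A)\big), \]
and it satisfies $V\cdot V'\cdot\Psi+V'\cdot V\cdot\Psi=2g(V,V')\Psi$. The Dirac
operator is $\notD=e^a\cdot\nabla_{e_a}$, where $(e_a)$ is any frame and
$(e^a)$ is its dual frame for $g$. For a mass $m_0$, a charge $q$ and a smooth
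real potential $\Phi$, Dirac's equation is
\[ (\nabla^{AA'}-iq\Phi^{AA'})\phi_A=\frac{m_0}{\sqrt2}\chi^{A'},\qquad
   (\nabla_{AA'}-iq\Phi_{AA'})\chi^{A'}=-\frac{m_0}{\sqrt2}\phi_A , \]
that is,
\begin{equation}\label{Dirac}
P\Psi=0,\qquad P:=\notD+B,\qquad B\Psi:=-iq\,\Phi\cdot\Psi+im_0\Psi .
\end{equation}
The current $J^a_\Psi=\phi^A\bar\phi^{A'}+\bar\chi^A\chi^{A'}$ of any smooth
spinor field satisfies
\begin{equation}\label{Div}
\dive J_\Psi=2\,\mathrm{Re}\big(\bar\phi_{A'}\nabla^{AA'}\phi_A
+\bar\chi^A\nabla_{AA'}\chi^{A'}\big).
\end{equation}
If $P\Psi=0$, the expression in parentheses is purely imaginary, so
$\dive J_\Psi=0$.

\subsection{Two standard results}

Besides basic Lorentzian geometry \cite{ON}, we use the following facts.
\begin{enumerate}
\item[(A)] \emph{The ordinary Cauchy problem} \cite[Theorems 1 and 2]{Mu}. On a
globally hyperbolic spacetime, \eqref{Dirac} has a smooth solution for all
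smooth compactly supported data on a smooth spacelike Cauchy hypersurface. For
every smooth compactly supported spinor field $f$, there is a smooth $U$ with
$PU=f$ whose support lies in the causal future of $\supp f$.
\item[(B)] \emph{Borel's lemma} (\cite[Theorem 1.2.6]{HoBook} and a partition
of unity). Given smooth functions $h_0,h_1,\dots$ on an open set
$O\subset\R^d$, there is a smooth function $h(x,z)$ on $O\times\R$ whose Taylor
series in $z$ at $z=0$ is $\sum_k z^kh_k(x)$.
\end{enumerate}

\section{Geometrical framework}\label{Framework}

\subsection{The cone and the domain}

Normal coordinates $x^a$ centred at $p_0$ identify $\Omega$ with a star-shaped
open subset of $\R^4$. Put
\[ X:=x^a\partial_a,\qquad s:=(x^0)^2-(x^1)^2-(x^2)^2-(x^3)^2 . \]
Both are smooth on $\Omega$, and by the Gauss lemma
\begin{equation}\label{Gauss}
g(X,X)=s,\qquad \nabla s=2X .
\end{equation}
The causal future of $p_0$ in $\Omega$ is $\cJ^+=\{s\ge0,\ x^0\ge0\}$. Its
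boundary is the future light-cone $\{s=0,\ x^0\ge0\}$, and $X$ is tangent to
the generators.

Let $t$ be a smooth function on an open set $D$, $p_0\in D\subset\Omega$, with
$t(p_0)=0$ and $\nabla t$ future timelike. Let $T>0$ be such that
\[ D_T:=\cJ^+\cap\{0\le t\le T\} \]
is compact. In \cite{HN}, $t$ is a constant multiple of $u+v$, where $u$ and
$v$ are the retarded and advanced proper times along a timelike geodesic
$\zeta$ through $p_0$. Nothing about this choice is needed here.\footnote{It
does meet our assumptions. The numbers $u(p)$, $v(p)$ are the zeros of
$\theta\mapsto S(\theta,p)$, the squared geodesic distance from $\zeta(\theta)$
to $p$. Off $\zeta$ these zeros are simple, so $u$ and $v$ are smooth, and
their gradients are independent future null vectors. At a point of $\zeta$ the
zero is exactly double. Malgrange's preparation theorem
\cite[Theorem 7.5.5]{HoBook} gives $S=c\,(\theta^2-(u+v)\theta+uv)$ nearby,
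with $c\neq0$, $u+v$ and $uv$ smooth, and the terms of first order in $p$ give
$\nabla(u+v)=2\zeta'$ at that point. Finally, $D_T$ is closed in a causal
diamond, hence compact.}

The set $D_T$ is a Lipschitz domain, bounded by
\[ \cC:=D_T\cap\{s=0\}\qquad\text{and}\qquad\Sigma_T:=D_T\cap\{t=T\}. \]
The second piece is a compact spacelike hypersurface with smooth boundary. A
field on $D_T$ is called smooth if it extends smoothly to $\Omega$. We define
$\cT=N\nabla t$ by $N>0$ and $g(\cT,\cT)=2$, and we use the hermitian norm
$|\Psi|^2:=g(J_\Psi,\cT)$ on spinors.

\subsection{Null tetrad and transverse part of a spinor}

On $\cC\setminus\{p_0\}$, let $l$ be the positive multiple of $X$ with
$g(l,\cT)=1$, and let $n:=\cT-l$. Then $l$ and $n$ are null and $g(l,n)=1$.
Complete them locally to a normalized Newman-Penrose tetrad $(l,n,m,\bar m)$,
with spin-frame $\{o^A,\iota^A\}$. The vectors $l,m,\bar m$ are tangent to
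$\cC$. The phase of $m$ is arbitrary and affects none of the norms below. The
components of a spinor are
\[ (\Psi_1,\Psi_2,\Psi_3,\Psi_4)
=(\phi_Ao^A,\ \phi_A\iota^A,\ \chi_{A'}\bar\iota^{A'},\ -\chi_{A'}\bar o^{A'}), \]
and its \emph{transverse part} on the cone is $\Pi\Psi:=(\Psi_1,\Psi_4)$. We
have
\[ g(J_\Psi,l)=|\Pi\Psi|^2,\qquad
l\cdot\Psi=i\sqrt2\,\big(\Psi_4\,o_A\oplus(-\Psi_1\,\bar o^{A'})\big). \]
Since $l\cdot l\cdot\Psi=0$ and $l\cdot n\cdot\Psi+n\cdot l\cdot\Psi=2\Psi$, it
follows that on $\cC\setminus\{p_0\}$
\begin{equation}\label{Kernel}
\Pi\Psi=0\iff l\cdot\Psi=0\iff\Psi=X\cdot G\ \text{ for some }G .
\end{equation}
In the tetrad, $P$ splits into a transverse derivative and an operator tangent
to the cone:
\begin{equation}\label{Split}
P=l\cdot\nabla_n+P_\cC,\qquad
P_\cC:=n\cdot\nabla_l-m\cdot\nabla_{\bar m}-\bar m\cdot\nabla_m+B .
\end{equation}
We equip $\Sigma_T$ and $\cC$ with the positive measures
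$\d\sigma_{\Sigma_T}=\frac12\cT\lrcorner\,\dvol$ and
$\d\sigma_\cC=n\lrcorner\,\dvol$. Stokes' theorem for a smooth vector field $Z$
on $D_T$ then reads
\begin{equation}\label{Stokes}
\int_{D_T}\dive Z\;\dvol=\int_{\Sigma_T}g(Z,\cT)\,\d\sigma_{\Sigma_T}
-\int_\cC g(Z,l)\,\d\sigma_\cC .
\end{equation}

\section{Results}\label{Results}

\subsection{The $L^2$ setting}

Every smooth spinor field $\Psi_T$ on $\Sigma_T$ is the restriction of a unique
smooth solution $\Psi$ of \eqref{Dirac} on $D_T$. Indeed, a future-inextendible
causal curve starting in the compact set $D_T$ must leave it, and can do so
only through $\Sigma_T$. So $D_T$ lies in the domain of dependence, in $D$, of
the acausal hypersurface $\{t=T\}$. This domain is open and globally hyperbolic
\cite[Chapter 14, Theorem 38 and Lemma 43]{ON}, and (A) applies there to an
extension of $\Psi_T$. Uniqueness follows from proposition \ref{Energy} below.

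\begin{definition}
The space of smooth characteristic data is
\[ \cF:=\{\Pi F\,;\ F\text{ a smooth spinor field on }D_T\}, \]
and $L^2(\cC)$ is its completion in the norm
$(\int_\cC|\psi|^2\d\sigma_\cC)^{1/2}$. The trace operator is
\[ \Gamma:C^\infty(\Sigma_T)\longrightarrow\cF,\qquad\Gamma\Psi_T:=\Pi\Psi, \]
where $\Psi$ is the solution with data $\Psi_T$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{HN}}]\label{ThmL2}
The operator $\Gamma$ extends to an isometry from $L^2(\Sigma_T)$ onto
$L^2(\cC)$.
\end{theorem}

\subsection{Smooth solutions and the constraint equations}

The fields $F$ in the definition of $\cF$ are not required to satisfy any
equation. The key result is that requiring it changes nothing.

\begin{theorem}\label{ThmSmooth}
For every $\psi\in\cF$ there is a unique smooth solution $\Psi$ of
\eqref{Dirac} on $D_T$ with $\Pi\Psi=\psi$. Thus
$\Gamma:C^\infty(\Sigma_T)\to\cF$ is a bijection.
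\end{theorem}

By \eqref{Split}, the restriction $\Theta$ of a solution to
$\cC\setminus\{p_0\}$ satisfies the constraints
\begin{equation}\label{Constraint}
l\cdot P_\cC\Theta=0 .
\end{equation}
These are the two Newman-Penrose components of Dirac's equation that contain no
derivative along $n$. As $l$ anticommutes with $m$ and $\bar m$, the angular
derivatives in \eqref{Constraint} fall only on $\Pi\Theta$. Once $\Pi\Theta$ is
given, \eqref{Constraint} is therefore a linear ordinary differential equation
for $(\Theta_2,\Theta_3)$ along each generator.

\begin{proposition}\label{PropConstraint}
For every $\psi\in\cF$, \eqref{Constraint} has exactly one bounded solution
$\Theta$ with $\Pi\Theta=\psi$. It is the restriction to the cone of the
solution $\Psi$ of theorem \ref{ThmSmooth}.
\end{proposition}

The map $\psi\mapsto(\Theta_2,\Theta_3)$ is the operator $K$ of \cite{HN}.
Their matching conditions at the vertex express the continuity of $\Psi$ at
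$p_0$.

\subsection{The $H^1$ setting}

The other two components of Dirac's equation determine $\Pi\nabla_n\Psi$ from
the values of $\Psi$ on the cone. Indeed, \eqref{Kernel} gives
$\Pi(n\cdot l\cdot G)=2\Pi G$ for every spinor $G$, so by \eqref{Split} every
solution satisfies
\begin{equation}\label{Transverse}
\Pi\nabla_n\Psi=-\tfrac12\,\Pi(n\cdot P_\cC\Psi).
\end{equation}

\begin{definition}\label{DefH}
For $\psi\in\cF$, let $\Theta$ be the bounded solution of the constraints with
$\Pi\Theta=\psi$, and put\footnote{These are the operators of \cite{HN}, which
are introduced there as the expressions of $(\nabla_\alpha\Psi)_{1,4}$ in terms
of $\psi$ and $K\psi$, and then expanded in spin coefficients. In the version
we consulted, the pairs $(\bar\beta,\bar\sigma)$ and $(\bar\alpha,\bar\rho)$
are interchanged in the expansions of $(\nabla_m\Psi)_4$ and
$(\nabla_{\bar m}\Psi)_4$. We follow the covariant definition, which is the one
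used in their estimates.}
\[ L_\alpha\psi:=\Pi\nabla_\alpha\Theta\quad(\alpha=l,m,\bar m),\qquad
L_n\psi:=-\tfrac12\,\Pi(n\cdot P_\cC\Theta). \]
The space $\cH_\cC$ is the completion of $\cF$ in the norm
\[ \|\psi\|^2_{\cH_\cC}:=\int_\cC\Big(|\psi|^2
+\sum_{\alpha\in\{l,n,m,\bar m\}}|L_\alpha\psi|^2\Big)\d\sigma_\cC . \]
\end{definition}

We shall see that this norm is finite on $\cF$. The main theorem is the
following.

\begin{theorem}[{\cite[Theorem 2]{HN}}]\label{ThmH1}
The operator $\Gamma$ extends to an isomorphism from $H^1(\Sigma_T)$ onto
$\cH_\cC$.
\end{theorem}

\section{Proofs of the main results}\label{Proofs}

\subsection{Energy estimates}

\begin{proposition}\label{Energy}
Every smooth solution $\Psi$ of \eqref{Dirac} on $D_T$ satisfies
\begin{gather}
\|\Psi\|^2_{L^2(\Sigma_T)}=\int_\cC|\Pi\Psi|^2\,\d\sigma_\cC,\label{EnL2}\\
\|\Psi\|^2_{H^1(D_T)}\lesssim\|\Psi\|^2_{H^1(\Sigma_T)}\simeq
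\int_\cC\Big(|\Pi\Psi|^2+\sum_{\alpha\in\{l,n,m,\bar m\}}
|\Pi\nabla_\alpha\Psi|^2\Big)\d\sigma_\cC .\label{EnH1}
\end{gather}
\end{proposition}

\begin{proof}
Identity \eqref{EnL2} is \eqref{Stokes} for $Z=J_\Psi$.

For \eqref{EnH1}, consider the family
$W=(\Psi,\nabla_{\partial_0}\Psi,\dots,\nabla_{\partial_3}\Psi)$. Denote by
$J_W$, $|W|^2$ and $|\Pi W|^2$ the corresponding sums over its five members.
The commutators $[P,\nabla_{\partial_a}]$ are smooth operators of first order,
so $|\notD W|\lesssim|W|$. By \eqref{Div}, $|\dive J_W|\le c|W|^2$ on $D_T$ for
some constant $c$. Take $\lambda=(c+1)\max_{D_T}N$. Since
$g(J_W,\nabla t)=|W|^2/N$,
\[ \pm\dive\big(e^{\pm\lambda t}J_W\big)\ge e^{\pm\lambda t}|W|^2 . \]
Applying \eqref{Stokes} with each of the two signs gives
\begin{gather*}
\int_{D_T}|W|^2\,\dvol+\int_\cC|\Pi W|^2\,\d\sigma_\cC
\le e^{\lambda T}\int_{\Sigma_T}|W|^2\,\d\sigma_{\Sigma_T},\\
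\int_{\Sigma_T}|W|^2\,\d\sigma_{\Sigma_T}
\le e^{\lambda T}\int_\cC|\Pi W|^2\,\d\sigma_\cC .
\end{gather*}
On $\Sigma_T$, the Clifford product by $\cT$ is invertible, so the equation
expresses $\nabla_\cT\Psi$ in terms of $\Psi$ and its tangential derivatives.
Hence the integral over $\Sigma_T$ is equivalent to
$\|\Psi\|^2_{H^1(\Sigma_T)}$. On $\cC$, the tetrad is a unitary basis for the
Riemannian metric $\cT_a\cT_b-g_{ab}$, which is smooth on the compact set
$D_T$. Hence
$\sum_a|\Pi\nabla_{\partial_a}\Psi|^2\simeq\sum_\alpha|\Pi\nabla_\alpha\Psi|^2$,
uniformly up to the vertex.
\end{proof}

In particular, a smooth solution vanishes on $D_T$ if it vanishes on
$\Sigma_T$, or if its transverse part vanishes on $\cC$.

\subsection{The transport operator}

Let $Y$ be the Clifford product by $X$, and put $R:=PY+YP$. By \eqref{Gauss}
and the Leibniz rule, we have the operator identities
\begin{equation}\label{Basic}
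Y^2=s,\qquad Ps^k=s^kP+2k\,s^{k-1}Y\quad(k\ge1).
\end{equation}
For $j\ge1$, let $R_j:=j$ if $j$ is even and $R_j:=R+j-1$ if $j$ is odd.

\begin{lemma}\label{Transport}
\begin{enumerate}
\item In a suitable smooth frame of the spinor bundle over $\Omega$, we have
$R=2x^a\partial_a+4$.
\item Each $R_j$ maps the space of smooth spinor fields on $\Omega$ onto
itself.
\item For all $j\ge1$, $PY^j=Y^{j-1}R_j+(-1)^jY^jP$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The Clifford relation gives $R=2\nabla_X+A$, where
\[ A\Psi=e^a\cdot(\nabla_{e_a}X)\cdot\Psi+(BY+YB)\Psi . \]
At $p_0$ we have $X=0$ and $\nabla_{e_a}X=e_a$, so $A(p_0)=4$. As $\Omega$ is
star-shaped, Taylor's formula gives $A=4+2x^aA_a$ with smooth endomorphism
fields $A_a$. Thus $R=2\nabla'_X+4$ for the smooth connection
$\nabla'=\nabla+A_a\,\d x^a$. Transport a basis at $p_0$ along the rays
$r\mapsto rx$, parallel for $\nabla'$. The resulting frame is smooth on
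$\Omega$, by smooth dependence of solutions of differential equations on the
parameter $x$. In this frame $\nabla'_X=x^a\partial_a$.

2. This is clear for even $j$. For $j=2k+1$, in the above frame, the equation
$(2x^a\partial_a+2k+4)G=H$ has the smooth solution
\[ G(x)=\frac12\int_0^1r^{k+1}H(rx)\,\d r , \]
as one sees by integrating $\frac{\d}{\d r}\big(r^{k+2}H(rx)\big)$ over
$[0,1]$.

3. For $j=2k$ this is \eqref{Basic}. For $j=2k+1$,
\[ Ps^kY=s^kPY+2k\,s^k=s^k(R+2k)-s^kYP .\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{ThmSmooth}}

Uniqueness follows from proposition \ref{Energy}. For existence, write
$\psi=\Pi F_0$ with $F_0$ smooth on $\Omega$. By lemma \ref{Transport}, we can
choose smooth fields $F_1,F_2,\dots$ on $\Omega$ such that
\[ R_jF_j=(-1)^jPF_{j-1}\qquad(j\ge1). \]
By part 3 of the lemma,
$P(Y^jF_j)=(-1)^jY^jPF_j-(-1)^{j-1}Y^{j-1}PF_{j-1}$. Summing over $j$,
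\begin{equation}\label{Telescope}
P\sum_{j=0}^{M}Y^jF_j=(-1)^MY^MPF_M\qquad(M\ge0).
\end{equation}
By (B), applied to components in a smooth frame, there is a smooth $h(x,z)$
with Taylor series $\sum_kz^k(F_{2k}+YF_{2k+1})$ at $z=0$. Put
$G(x):=h(x,s(x))$. This field is smooth on $\Omega$, and Taylor's formula gives,
for every $k\ge1$,
\[ G=\sum_{j=0}^{2k-1}Y^jF_j+s^kH_k\qquad\text{with $H_k$ smooth on }\Omega. \]
The case $k=1$ shows that $G=F_0+YF_1$ on the cone, so $\Pi G=\psi$ by
\eqref{Kernel}. Moreover, by \eqref{Basic} and \eqref{Telescope},
\[ PG=s^{k-1}\big(-YPF_{2k-1}+2kYH_k+sPH_k\big)\qquad\text{for every }k\ge1 . \]
Hence $PG$ vanishes with all its derivatives at every point of $\{s=0\}$,
including $p_0$.

Choose $\eta\in C_0^\infty(\Omega)$ equal to $1$ on $D_T$, and define
\[ f:=\eta\,PG\ \text{ on }\cJ^+,\qquad f:=0\ \text{ on }\Omega\setminus\cJ^+. \]
Since $PG$ vanishes to infinite order on the boundary of $\cJ^+$, the field $f$
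is smooth. Its support is a compact subset of $\cJ^+$. By (A), there is a
smooth $U$ on $\Omega$ with $PU=f$ that vanishes outside $\cJ^+$. By
continuity, $U$ also vanishes on $\cC$. Then $\Psi:=G-U$ is smooth, satisfies
$P\Psi=0$ on $D_T$, and has $\Pi\Psi=\Pi G=\psi$. \qed

\subsection{Proof of Proposition \ref{PropConstraint}}

The restriction of $\Psi$ to the cone is a bounded solution of
\eqref{Constraint}. It remains to show that a bounded solution $\Theta$ with
$\Pi\Theta=0$ vanishes. By the definition of $R$ and \eqref{Basic},
\[ RY=Ps+YPY=sP+2Y+YPY . \]
So on the cone, where $s=0$, we have $YP(YG)=(R-2)(YG)$ for every smooth $G$.
Away from the vertex, $YP$ is a positive multiple of $l\cdot P_\cC$, and by
\eqref{Kernel} the fields $YG$ are those with zero transverse part. For such
fields, the ordinary differential equation \eqref{Constraint} along a generator
is therefore $(R-2)\Theta=0$. In the frame of lemma \ref{Transport} it reads
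$x^a\partial_a\Theta=-\Theta$, so $\Theta(rx)=r^{-1}\Theta(x)$ for $0<r\le1$.
Only the zero solution is bounded. \qed

\subsection{Proof of Theorems \ref{ThmL2} and \ref{ThmH1}}

By theorem \ref{ThmSmooth}, $\Gamma$ is a linear bijection from
$C^\infty(\Sigma_T)$ onto $\cF$. Let $\Psi$ be the solution with smooth data
$\Psi_T$. Proposition \ref{PropConstraint} and \eqref{Transverse} show that
\[ L_\alpha\Gamma\Psi_T=\Pi\nabla_\alpha\Psi\qquad(\alpha=l,n,m,\bar m). \]
So the norm of definition \ref{DefH} is finite on $\cF$, and proposition
\ref{Energy} says that
\[ \|\Gamma\Psi_T\|_{L^2(\cC)}=\|\Psi_T\|_{L^2(\Sigma_T)},\qquad
\|\Gamma\Psi_T\|_{\cH_\cC}\simeq\|\Psi_T\|_{H^1(\Sigma_T)} . \]
The space $C^\infty(\Sigma_T)$ is dense in $L^2(\Sigma_T)$ and in
$H^1(\Sigma_T)$, and $\cF$ is dense in $L^2(\cC)$ and in $\cH_\cC$ by
definition. Hence $\Gamma$ and $\Gamma^{-1}$ extend to mutually inverse bounded
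operators between the completions, isometric in the $L^2$ case. \qed

\begin{remark}
Since $H^1(\Sigma_T)$ embeds in $L^2(\Sigma_T)$, the two theorems show that
$\cH_\cC$ embeds in $L^2(\cC)$. If a sequence in $\cF$ converges to $\psi$ in
$\cH_\cC$, then by \eqref{EnH1} the corresponding smooth solutions converge in
$H^1(D_T)$. The limit solves \eqref{Dirac}, and the transverse part of its
Sobolev trace on $\cC$ is $\psi$.
\end{remark}

\end{document}
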